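\documentclass[aps,pra,twocolumn,floatfix,amsmath,amssymb,secnumarabic]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Deriving the cubic-root law of sound in liquid helium without fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements below 1~K show that the speed of sound in liquid helium follows a power of pressure with exponent $1/3\pm0.01$, although $1/4$ is expected at the limit of stability. We show that no wave equation with an analytic local nonlinearity can obey the cubic-root law exactly and also describe a self-bound liquid. We then consider mixtures of any number of power-law liquids, with exponents up to that of the Lennard-Jones core and with attraction softer than repulsion. We prove that all of them are enclosed between two explicit logarithmic models fixed by zero-pressure data, and that these bounds are sharp. The exponent at zero pressure must lie in the interval $0.329$--$0.344$ for $^4$He and $0.325$--$0.343$ for $^3$He. In $^4$He the cubic-root law follows to within $1.5\%$ up to the melting pressure. The spinodal pressure of each isotope is confined to about $\pm2\%$, and the exponent there is $1/4$. For normal $^3$He, a renormalization group calculation shows that fluctuations multiply this quartic root by a logarithm to the power $-3/20$.
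\end{abstract}

\maketitle

\section{Introduction}

Abraham \textit{et al.} measured the speed of first sound $c$ in both isotopes of helium over the range of pressures $P$ of the stable liquid \cite{ab1,ab2}. Their data are described by \cite{mar91,sz}
\be\label{law}
c=K^{1/3}(P-P_c)^\nu,\qquad \nu=\tfrac13\pm0.01 ,
\ee
with $P_c=-9.52$ atm and $K=1.41\times10^6$ cm$^4$\,g$^{-1}$\,s$^{-1}$ for $^4$He, and $P_c=-3.11$ atm and $K=1.93\times10^6$ cm$^4$\,g$^{-1}$\,s$^{-1}$ for $^3$He. A generic equation of state gives instead $\nu=1/4$ near the spinodal pressure $P_s$, where $c$ vanishes.

Maris discussed \eqref{law} as a critical phenomenon \cite{mar91}. Studies of particular phenomenological models and simulations then suggested that it is an effective law, which gives way to the quartic root close to $P_s$ \cite{sn,bcn,mar95}. They did not determine how far the effective exponent, or $P_s$, depends on the model. Scott and Zloshchastiev obtained \eqref{law} exactly from a wave equation with logarithmic, cubic and quintic terms \cite{sz}. In their model the exponent is an input, because the three couplings are adjusted to make $c^2$ a perfect square. A recent wave equation for the dense liquid also takes the dependence of $c$ on density from data \cite{kr}.

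In this paper, we derive the exponent for an infinite-dimensional class of self-bound liquids, with no relation imposed between the couplings. We find the best possible bounds on the equation of state in this class, and compare them with experiment. We also calculate how fluctuations change the law near the spinodal of $^3$He.

\section{Model}

Let $n=|\Psi|^2$ be the number density, $\rho=mn$ the mass density, and $\ep(n)$ the energy per atom. The condensate obeys
\be\label{wave}
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+F(|\Psi|^2)\Big]\Psi,\quad F=\frac{d(n\ep)}{dn},
\ee
and the pressure and speed of sound of a uniform state are
\be\label{thermo}
P=n^2\frac{d\ep}{dn},\qquad mc^2=\frac{dP}{dn}.
\ee
Our bounds use only \eqref{thermo}, so they apply to $^3$He without treating it as a Bose liquid.

Let us first see why the law cannot be exact. Suppose that $c^3=K(P-P_c)$ on some interval. Differentiating with respect to $\rho$, we get
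\be\label{lin}
c=\tfrac13K(\rho-\rho_c),\quad P=P_c+\tfrac1{27}K^2(\rho-\rho_c)^3,
\ee
with a constant $\rho_c$. If $\ep$ is analytic for $n>0$, this formula for $P$ holds at all densities. Integration of \eqref{thermo} then gives $n\ep\to-P(0)$ as $n\to0$. The vacuum has zero energy, so $P(0)=0$. Since $P$ in \eqref{lin} increases strictly, it is positive at every $\rho>0$. Hence there is no self-bound state, and $c^2$ never changes sign.

This applies to the potential of Ref.~\cite{sz}, where the negative $P_c$ comes from an arbitrary constant added to the pressure. With $P(0)=0$, that model needs about 70 atm to hold $^4$He at its saturated density.

We therefore keep the picture of a mixture, but require self-binding. Let $n_0$ be the density at $P=0$, and put $y=n/n_0$ and $x=\ln y$. We take
\be\label{mix}
\ep=\ep_F\,y^{2/3}+\int_0^Q y^q\,d\sigma(q).
\ee
Here $\ep_F=\frac{3\hbar^2}{10m}(3\pi^2n_0)^{2/3}$ for $^3$He, $\ep_F=0$ for $^4$He, and the couplings form a finite signed measure $\sigma$ on $[0,Q]$. We assume that attractive components have lower powers than repulsive ones:
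\be\label{sign}
(q-q_*)\,d\sigma(q)\geqslant0\quad\text{for some } q_*\in[0,Q].
\ee
The number of components, their exponents and strengths, and the value of $q_*$ are otherwise arbitrary.

This class contains the familiar models. First, $q=1$ is the Gross-Pitaevskii term and $q=2$ is the Ginzburg-Sobyanin term \cite{gs}. Second, the bulk energy of $^4$He in the functional of Stringari and Treiner has $q=1,\,3.8$ with signs $(-,+)$ \cite{st}. Third, that of Dalfovo \textit{et al.} has $q=1,2,3$ with signs $(-,-,+)$ \cite{dal}. Finally, an $r^{-12}$ core scales as $y^4$ under uniform compression, so we use $Q=4$ for numerical values. Equations \eqref{mix} and \eqref{sign} are our physical assumption; we do not derive them from the interatomic potential.

Denoting $d/dx$ by a prime, we write \eqref{thermo} as
\be\label{h}
P=n_0y\,\ep',\qquad h\equiv mc^2=\ep'+\ep''.
\ee
The inputs are the zero-pressure values of the density, the binding energy $E_b$, the speed of sound $c_0$, and the Gr\"uneisen constant $u=d\ln c/d\ln n=h'/2h$. At $x=0$ they give
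\[
(\ep,\ep',\ep'',\ep''')=\big({-E_b},\,0,\,mc_0^2,\,(2u-1)mc_0^2\big).
\]
Thus they fix four moments of the couplings:
\be\label{mom}
\mu_k=\int q^k d\sigma=\ep^{(k)}\big|_{x=0}-(\tfrac23)^k\ep_F,\quad k=0,\dots,3.
\ee

We define the local exponent by
\[
\frac1\nu=\frac{d}{dP}\Big(\frac{c}{dc/dP}\Big)=4-\frac{2h\,(h''-h')}{h'^2},
\]
which returns the exponent of any law of the form \eqref{law}. Since $h''-h'=\ep''''-\ep''$, its value at $P=0$ is
\be\label{nu0}
\frac1{\nu_0}=4+\frac1{2u^2}\Big(1-\frac{\ep''''|_{x=0}}{mc_0^2}\Big).
\ee
It depends on the next moment, $\mu_4$, which is not an input.

\section{Bounds}

We introduce two models, a soft one ($-$) with $a=0$ and a stiff one ($+$) with $a=Q$:
\be\label{ext}
\ep_\pm=\ep_Fy^{2/3}+C_0y^a+(C_1+C_2\ln y)\,y^s .
\ee
They result from replacing $\int f\,d\sigma$ by
\[
L_\pm f=C_0f(a)+C_1f(s)+C_2\,\partial_qf(s).
\]
Their parameters are fixed by $L_\pm q^k=\mu_k$ for $k\leqslant3$. Put $t_k=\mu_{k+1}-a\mu_k$. Applying these conditions to the basis $(q-a)(q-s)^2$, $(q-a)(q-s)$, $(q-s)^2$, $1$ of cubic polynomials, we find
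\be\label{par}
\begin{gathered}
t_0s^2-2t_1s+t_2=0,\qquad C_2=\frac{t_1-st_0}{s-a},\\
C_0=\frac{\mu_2-2s\mu_1+s^2\mu_0}{(s-a)^2},\qquad C_1=\mu_0-C_0 .
\end{gathered}
\ee
We take the root with $0<s<Q$ and $C_2>0$. It exists for both isotopes, and gives $C_0<0$ in the soft model and $C_0>0$ in the stiff one (Table~\ref{t1}). From \eqref{h},
\begin{align}
P_\pm/n_0={}&\tfrac23\ep_Fy^{5/3}+aC_0y^{a+1}\nonumber\\
&+y^{s+1}\,[sC_1+C_2+sC_2x],\label{Ppm}\\
mc_\pm^2={}&\tfrac{10}9\ep_Fy^{2/3}+a(a+1)C_0y^a\nonumber\\
&+y^s[s(s+1)(C_1+C_2x)+(2s+1)C_2].\label{cpm}
\end{align}

Our main result is that \emph{every mixture \eqref{mix}, \eqref{sign} with the moments \eqref{mom} satisfies}
\be\label{main}
\begin{aligned}
&\ep_-\leqslant\ep\leqslant\ep_+ &&\text{for all } x,\\
&c_-^2\leqslant c^2\leqslant c_+^2 &&\text{for } x\geqslant-3/(2Q+1),\\
&P_-\leqslant P\leqslant P_+ &&\text{for } x\geqslant0,\\
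&P_+\leqslant P\leqslant P_- &&\text{for } -4/Q\leqslant x\leqslant0,\\
&1/\nu_{0,+}\leqslant1/\nu_0\leqslant1/\nu_{0,-}\,,
\end{aligned}
\ee
\emph{and none of these bounds can be improved.}

The proof adapts the Markov-Krein method for positive measures \cite{ks} to a measure which changes sign at an unknown point. Let $f(q)$ be smooth on $[0,Q]$. Let $H$ be its cubic Hermite interpolant at the nodes $a,s,s,q_*$, with coincident nodes counted with multiplicity. The remainder formula reads
\be\label{rem}
f-H=\tfrac1{24}(q-a)(q-s)^2(q-q_*)\,\partial_q^4f(\xi_q),
\ee
where $\xi_q\in[0,Q]$. By construction $L_\pm f=L_\pm H$. Also $L_\pm H=\int H\,d\sigma$, because $H$ is a cubic. Therefore
\[
\int f\,d\sigma-L_\pm f=\int(f-H)\,d\sigma .
\]
The factor $q-q_*$ in \eqref{rem} turns $d\sigma$ into a nonnegative measure, by \eqref{sign}. The factor $q-a$ is nonnegative for $a=0$ and nonpositive for $a=Q$. We conclude that
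\be\label{key}
\partial_q^4f\geqslant0\ \text{ on }[0,Q]\ \Rightarrow\ L_-f\leqslant\int f\,d\sigma\leqslant L_+f .
\ee
The unknown $q_*$ has dropped out.

Apart from the common Fermi term, $\ep$, $P/n$, $mc^2$ and $\ep''''|_{x=0}$ are the integrals of $e^{qx}$, $qe^{qx}$, $q(q+1)e^{qx}$ and $q^4$. The fourth $q$-derivatives of these functions are, respectively,
\[
\begin{gathered}
x^4e^{qx},\qquad x^3(4+qx)e^{qx},\\
x^2\big[12+4(2q+1)x+q(q+1)x^2\big]e^{qx},\qquad 24 .
\end{gathered}
\]
The first and last are nonnegative. The second has the sign of $x$ when $x\geqslant-4/Q$. The third is nonnegative when $x\geqslant-3/(2Q+1)$. Together with \eqref{nu0} and \eqref{key}, this proves \eqref{main}.

To prove sharpness, take a small $\delta>0$ and define $\delta'$ by
\[
1/\delta'=1/\delta+t_0/(t_1-st_0).
\]
Then $L_\pm[(q-a)(q-s+\delta)(q-s-\delta')]=0$. Hence the measure $\sigma_\delta$ on the three points $a$, $s-\delta$, $s+\delta'$ which reproduces $\mu_0,\mu_1,\mu_2$ also reproduces $\mu_3$. By Lagrange interpolation its weights are
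\[
C_0+o(1),\qquad -\frac{C_2}{2\delta}+O(1),\qquad \frac{C_2}{2\delta}+O(1).
\]
In order of increasing $q$, the signs are $(-,-,+)$ for $a=0$ and $(-,+,+)$ for $a=Q$, so \eqref{sign} holds. As $\delta\to0$, Lagrange interpolation tends to Hermite interpolation and $\int f\,d\sigma_\delta\to L_\pm f$. Thus every bound in \eqref{main} is approached by three-component mixtures with exactly the prescribed data.

For a Bose liquid the soft model is especially simple. Here $\mu_1=0$, so $s=u-\frac12$ and
\be\label{as}
\begin{aligned}
P_-&=\rho_0c_0^2\,y^{u+1/2}\ln y,\\
c_-^2&=c_0^2\,y^{u-1/2}\big[1+(u+\tfrac12)\ln y\big].
\end{aligned}
\ee
This form was proposed for solids by Anton and Schmidt \cite{as}; here it arises as an extremal case. It has $\ep''''|_{x=0}=3s^2mc_0^2$, whence
\be\label{numin}
\frac1{\nu_0}\leqslant\frac{(2u+1)(10u+1)}{8u^2}.
\ee
Neither \eqref{as} nor \eqref{numin} contains $Q$ or $E_b$. For $u=2.843$, the measured Gr\"uneisen constant alone forces $\nu_0$ to be at least about $0.329$, which excludes the quartic root at zero pressure.

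\section{Theory vs experiment}

For $^4$He, the empirical equation of state is $P=\sum_{k=1}^3A_k(\rho-\rho_0)^k$ \cite{ab1}. As quoted in Ref.~\cite{sz}, $\rho_0=0.14513$, $A_1=560$, $A_2=1.097\times10^4$ and $A_3=7.33\times10^4$, with $P$ in atm and $\rho$ in g\,cm$^{-3}$. We use only $c_0^2=A_1$ and $u=\rho_0A_2/A_1$. The coefficient $A_3$, which carries the information about the exponent, is kept as a test.

For $^3$He we take $\rho_0=0.0819$ g\,cm$^{-3}$, and use the value and slope of \eqref{law} at $P=0$, namely $c_0^3=K|P_c|$ and $u=K\rho_0/3c_0$. The binding energies have their standard values. Table~\ref{t1} lists the inputs and the solutions of \eqref{par}.

\begin{table}[t]
\caption{Inputs and extremal models for $Q=4$. The quantities $mc_0^2$, $E_b$, $\ep_F$ and $C_k$ are in kelvins, and pressures are in atm.}\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{$^4$He}&\multicolumn{2}{c}{$^3$He}\\\hline
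$mc_0^2$&\multicolumn{2}{c}{27.32}&\multicolumn{2}{c}{12.09}\\
$\rho_0c_0^2$&\multicolumn{2}{c}{81.27}&\multicolumn{2}{c}{26.93}\\
$u$&\multicolumn{2}{c}{2.843}&\multicolumn{2}{c}{2.887}\\
$E_b$&\multicolumn{2}{c}{7.17}&\multicolumn{2}{c}{2.47}\\
$\ep_F$&\multicolumn{2}{c}{0}&\multicolumn{2}{c}{2.975}\\\hline
 &soft&stiff&soft&stiff\\
$s$&2.3430&1.4565&2.1953&1.3886\\
$C_0$&$-2.193$&1.872&$-1.404$&0.847\\
$C_1$&$-4.977$&$-9.042$&$-4.041$&$-6.292$\\
$C_2$&11.660&5.682&6.888&3.365\\\hline
$\nu_0$&0.329&0.344&0.325&0.343\\
$y_s$&0.741&0.727&0.750&0.732\\
$P_s$&$-8.94$&$-9.24$&$-2.89$&$-3.01$
\end{tabular}
\end{ruledtabular}
\end{table}

Formulae \eqref{nu0} and \eqref{main} now give
\be\label{res}
\begin{aligned}
0.329&\leqslant\nu_0\leqslant0.344\quad(^4\text{He}),\\
0.325&\leqslant\nu_0\leqslant0.343\quad(^3\text{He}).
\end{aligned}
\ee
These intervals nearly coincide with the experimental one in \eqref{law}, which refers to the whole pressure range. The withheld coefficient gives $1/\nu_0=4-3A_1A_3/A_2^2$, that is $\nu_0=0.336$, in agreement with \eqref{res}.

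The result is not sensitive to the inputs. A change of $1\%$ in $u$ moves the bound \eqref{numin} on $\nu_0$ by less than $0.001$. Raising $Q$ to 6 leaves the lower bounds unchanged, and moves the upper one for $^4$He to $0.358$.

At finite pressure we compare \eqref{cpm} with the cubic-root law having the same $c_0$ and $u$. By \eqref{lin}, this law is
\be\label{cl}
c_{\rm lin}=c_0[1+u(y-1)],\quad K=\frac{3uc_0}{\rho_0},\quad P_c=-\frac{\rho_0c_0^2}{3u}.
\ee
Table~\ref{t2} shows that the empirical speed of sound in $^4$He lies between our bounds, which are at most $1.3\%$ apart.

\begin{table}[t]
\caption{The ratio $c/c_0$. The empirical row is evaluated from the polynomial of Ref.~\cite{ab1}.}\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 &\multicolumn{4}{c}{$^4$He}&\multicolumn{2}{c}{$^3$He}\\
$y$&1.05&1.10&1.15&1.19&1.19&1.40\\\hline
soft&1.1419&1.2840&1.4268&1.5418&1.546&2.163\\
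empirical&1.1424&1.2850&1.4279&1.5424&&\\
stiff&1.1432&1.2893&1.4388&1.5613&1.569&2.268\\\hline
eq.~\eqref{cl}&1.1422&1.2843&1.4265&1.5402&1.549&2.155
\end{tabular}
\end{ruledtabular}
\end{table}

For $^4$He and $1\leqslant y\leqslant1.19$, the explicit bounds give $0.999\leqslant c/c_{\rm lin}\leqslant1.014$. This range reaches the melting pressure of 25 atm for every mixture, since $P_-(1.19)=25.3$ atm. Now
\[
K(P-P_c)=c_0^3+K\int_{\rho_0}^\rho c^2d\rho ,
\]
and the same expression with $c_{\rm lin}$ in the integrand equals $c_{\rm lin}^3$. Hence $K(P-P_c)/c_{\rm lin}^3$ lies between $0.999^2$ and $1.014^2$, and
\be\label{law2}
0.989\leqslant\frac{c}{[K(P-P_c)]^{1/3}}\leqslant1.015
\ee
for $0\leqslant P\leqslant25$ atm. Every mixture in our class thus obeys the cubic-root law throughout the stable liquid. A quartic root with the same value and slope at $P=0$ falls $5\%$ below it at 25 atm.

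Note that the soft model alone matches the empirical values to $0.1\%$. Like \eqref{law}, it has two parameters besides $\rho_0$, but it is self-bound. Up to a constant, its nonlinearity in \eqref{wave} is
\[
F=\frac{mc_0^2}{s^2}\,y^s\big[s(s+1)\ln y-1\big],\qquad s=2.343 .
\]
A logarithm therefore does describe helium well, provided that it is multiplied by a power of the density.

For $^3$He the stable range is wider, and the agreement is less close. At $y=1.40$ (28 atm) the bounds exceed \eqref{cl} by $0.4\%$ and $5.3\%$, so the fitted law lies just below the band. A reduction of $u$ by $1\%$ in \eqref{cpm} would close this gap. We have only inferred $u$ from a global fit, so a direct determination would be a useful test of \eqref{sign}.

Finally, consider negative pressures. Let $y_s$ be the first zero of $c^2$ below $y=1$, and $y_s^\pm$ those of $c_\pm^2$. The values in Table~\ref{t1} exceed $e^{-1/3}=0.717$, so \eqref{main} applies and gives $y_s^+\leqslant y_s\leqslant y_s^-$. Each pressure increases with density above its own spinodal, so
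\[
\begin{gathered}
P_+(y_s^+)\leqslant P_+(y_s)\leqslant P(y_s),\\
P(y_s)\leqslant P(y_s^-)\leqslant P_-(y_s^-).
\end{gathered}
\]
We obtain
\be\label{ps}
\begin{aligned}
-9.24\text{ atm}&\leqslant P_s\leqslant-8.94\text{ atm}\quad(^4\text{He}),\\
-3.01\text{ atm}&\leqslant P_s\leqslant-2.89\text{ atm}\quad(^3\text{He}).
\end{aligned}
\ee
The extrapolated $P_c$ lies outside these intervals, and is not the spinodal of any mixture in the class. The Monte Carlo value for $^4$He, $-9.30\pm0.15$ atm \cite{bcn}, agrees with \eqref{ps} within its error. The measured cavitation pressures, between $-10.4$ and $-8.0$ bar in $^4$He and between $-3.0$ and $-2.4$ bar in $^3$He \cite{cb}, are also compatible with it.

The zero of $c^2$ is always simple. Indeed,
\begin{align*}
h'-q_*h={}&\int(q-q_*)\,q(q+1)\,y^q\,d\sigma\\
&-\tfrac{10}9(q_*-\tfrac23)\ep_Fy^{2/3}.
\end{align*}
The integral is over a nonnegative measure, and $y^q\geqslant y^Q$ for $y\leqslant1$. Using $q_*\leqslant Q$ and $\mu_2+\mu_1>0$, we get
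\begin{align*}
h'-q_*h\geqslant{}&[\mu_3+\mu_2-Q(\mu_2+\mu_1)]\,y^Q\\
&-\tfrac{10}9(Q-\tfrac23)\ep_Fy^{2/3}.
\end{align*}
In kelvins, the right side is $46.1y^4$ for $^4$He. For $^3$He it is $32.47y^4-11.02y^{2/3}$, which is positive for $y>0.724$. In both cases $h'(y_s)>0$. Thus $c^2\propto n-n_s$ and $P-P_s\propto(n-n_s)^2$, and the exponent at the spinodal is exactly $1/4$. The same liquid obeys both of the apparently conflicting laws, in different ranges of pressure.

\section{Critical region}

A smooth function $\ep(n)$ omits the long-wavelength fluctuations which grow as $c\to0$. For $^4$He, Campbell, Folk and Krotscheck found that they change the exponents only in a negligible range of densities \cite{cfk}. In normal $^3$He these fluctuations are Landau damped. Earlier work on its spinodal dealt with zero sound and nucleation \cite{cbm,bdo}. Here we calculate the correction to the speed of sound. Unlike \eqref{main}, this is a leading-logarithm result. It assumes that the liquid stays normal and is described by an effective action of the Hertz type \cite{hertz}.

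With $\hbar=1$, the action for the density fluctuation $\phi$ at zero temperature is
\be\label{act}
\begin{gathered}
S=\frac12\int_{k,\omega}\frac{|\phi|^2}{D}+\frac g6\int d^3x\,d\tau\,\phi^3,\\
D^{-1}=r+\kappa k^2+\gamma|\omega|/k ,
\end{gathered}
\ee
where $\int_{k,\omega}=\int d^3k\,d\omega/(2\pi)^4$, $r=mc^2/n$, $g=dr/dn>0$ and $\kappa>0$. Landau's theory gives $\gamma=\pi/(2N_Fv_F)=\pi^3/2k_F^2$, where $N_F$ is the density of states \cite{pn}.

At $r=0$ one has $\omega\sim k^3$ and $\phi\sim k^2$, so the cubic term is marginal in three dimensions. For a classical spinodal this happens only in six dimensions \cite{gy,ams}. The terms $\phi^4$ and $\phi(\nabla\phi)^2$, and corrections to the vertex of order $\omega/v_Fk$, carry two more powers of $k$ and are dropped.

Expanding $\frac12{\rm Tr}\ln(D^{-1}+g\phi)$ in $\phi$, we find the one-loop corrections
\[
\delta g=g^3\int_{k,\omega}D^3,\qquad \delta\kappa=\frac{g^2}{12}\int_{k,\omega}|\nabla_kD|^2 .
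\]
The second comes from the $p^2$ term of $-\frac12g^2\int D(\mathbf k+\mathbf p)D(\mathbf k)$ after an integration by parts. The damping term is nonanalytic in $k$ and acquires no logarithm. Setting $r=0$ and $t=\gamma|\omega|/\kappa k^3$, we have
\begin{align*}
\int\frac{d\omega}{2\pi}D^3&=\frac1{\pi\gamma\kappa^2k^3}\int_0^\infty\!\frac{dt}{(1+t)^3}=\frac1{2\pi\gamma\kappa^2k^3},\\
\int\frac{d\omega}{2\pi}|\nabla_kD|^2&=\frac1{\pi\gamma\kappa k^3}\int_0^\infty\!\frac{(2-t)^2dt}{(1+t)^4}=\frac1{\pi\gamma\kappa k^3}.
\end{align*}
A shell of logarithmic width $d\ell$ has measure $k^3d\ell/2\pi^2$. Hence, as $k$ decreases,
\be\label{flow}
\frac{d\ln g}{d\ell}=\lambda,\quad \frac{d\ln\kappa}{d\ell}=\frac\lambda6,\quad \lambda=\frac{g^2}{4\pi^3\gamma\kappa^2}.
\ee
It follows that $d\lambda/d\ell=\frac53\lambda^2$ and $g\propto\lambda^{3/5}$.

The flow stops at $\kappa k^2\sim r$, so $d\ell=-\frac12d\ln r$ to leading order. This gives $1/\lambda=\frac56\ln(r/r_*)$, where $r_*$ is an integration constant. Since $dP=nr\,dn=nr\,dr/g$, we have $P-P_s\simeq nr^2/2g$. Using $c^4\propto r^2$, we arrive at
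\be\label{loglaw}
c\propto(P-P_s)^{1/4}\Big[\ln\frac{P-P_s}{P_*}\Big]^{-3/20},
\ee
where $P_*\sim nr_*^2/g$. The local exponent is
\[
\frac1\nu=\frac{d\ln(r^2/g)}{d\ln r^{1/2}}=4+\lambda+O(\lambda^2).
\]
Fluctuations therefore push the exponent below $1/4$, away from $1/3$.

Equation \eqref{loglaw} holds near the spinodal as long as $\lambda\ll1$. It fails for $P-P_s\sim P_*$, where the coupling becomes strong, and $P_s$ is defined only to this accuracy. The extremal models give $g\approx1.3\times10^5$ K\,\AA$^6$ and $k_F\approx0.71$ \AA$^{-1}$ at the spinodal. With $\kappa\approx4.4\times10^3$ K\,\AA$^5$, as in the functional of Ref.~\cite{st}, we estimate $\lambda\approx0.2$ where the flow begins.

\section{Conclusion}

An exact cubic-root law is incompatible with self-binding for any analytic local nonlinearity, but an approximate one needs no tuning. All power-law mixtures whose attraction is softer than their repulsion lie between two logarithmic models, which are determined by zero-pressure data and the largest allowed power. For helium, these sharp bounds fix the exponent at zero pressure to within $0.01$ of $0.335$. They also yield the cubic-root law over the stable range of $^4$He, and locate the spinodals of both isotopes.

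At the spinodal the same mixtures obey the quartic-root law. In normal $^3$He, within the effective action \eqref{act}, it acquires the universal logarithmic factor in \eqref{loglaw}. A microscopic derivation of the sign condition \eqref{sign} remains open.

\end{document}
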